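\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\ov}{\overline}

\title[Prescribed and forbidden limit points]{Orbits with prescribed and forbidden limit points on homogeneous spaces}
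\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A17; 37A25, 37C45, 22E40}
\keywords{homogeneous flows, bounded orbits, Hausdorff dimension, spectral gap}

\begin{document}

\begin{abstract}
Let $X=G/\Gamma$ be the quotient of a Lie group by a lattice, and let $F$ be a non-quasiunipotent one-parameter subgroup of $G$. Suppose either that $F$ is $\Ad$-diagonalizable over $\mathbb C$ and ergodic, or that its two horospherical subgroups together act with a spectral gap. Given $y,z\in X\cup\{\infty\}$, we show that the set of points whose forward orbit accumulates at $y$ but not at $z$ is empty if $z\in\ov{Fy}$, and otherwise has full Hausdorff dimension in every non-empty open set. For $z=\infty$ this replaces the lower bound $\dim X-\dim Z+1$ of Einsiedler, Kleinbock and Rao, where $Z$ is the neutral subgroup, by $\dim X$.
\end{abstract}
\maketitle

\section{Introduction}

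Let $F=\{g_t:t\in\R\}$ be a continuous flow on a locally compact metric space $X$, and put $F_\pm=\{g_t:\pm t\ge0\}$. Write $X^*=X\cup\{\infty\}$ for the one-point compactification, with the convention that $X^*=X$ if $X$ is compact. The flow extends to $X^*$, and $\omega(x),\alpha(x)\subset X^*$ denote the forward and backward limit sets of $x$. For $y\in X^*$ let
\[
A(F_+,y)=\{x\in X:y\in\omega(x)\},\qquad E(F_+,y)=X\sm A(F_+,y).
\]
A set is \textsl{thick} if it has full Hausdorff dimension in every non-empty open set.

For an ergodic measure of full support, $A(F_+,y)$ is conull. Its complement is nevertheless thick for many homogeneous flows \cite{Da,KM1,Kl}, and for $y=\infty$ and $\Ad$-diagonalizable flows it is even hyperplane absolute winning \cite{Wu}. Neither kind of largeness gives information on the set
\begin{equation}\label{mixed}
A(F_+,y)\cap E(F_+,z),
\end{equation}
whose size was the question raised in \cite{EKR}. Since $\omega(x)$ is closed and invariant, \eqref{mixed} is empty when $z\in\ov{Fy}$; compare \cite[Lemma 1.1]{EKR}. We will show that for a large class of homogeneous flows there is no other obstruction.

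From now on $G$ is a real Lie group with Lie algebra $\fg$, $\Gamma\subset G$ is a lattice, $m$ is the invariant probability measure on $X=G/\Gamma$, and $g_t=\exp(ta_0)$. The expanding, contracting and neutral subgroups of $F$ are denoted by $H$, $H^-$ and $Z$ (Definition \ref{groups}). Kleinbock and Rao \cite{KR} treated the geodesic flow on $\SL_2(\R)/\SL_2(\Z)$ with $z=\infty$, and their result was generalized as follows.

\begin{thm}[Einsiedler--Kleinbock--Rao \cite{EKR}]\label{old}
Suppose that $G$ has discrete center, $\Gamma$ is non-uniform, $\ad a_0$ is diagonalizable over $\mathbb C$ and $F$ is mixing. If $Fy$ is bounded, then for every non-empty open $U\subset X$
\[
\dim\big(U\cap A(F_+,y)\cap E(F_+,\infty)\big)\ge\dim X-\dim Z+1.
\]
\end{thm}

This is optimal when $\dim Z=1$, but for diagonal flows on $\SL_n(\R)/\SL_n(\Z)$ it falls short of $\dim X$ by at least $n-2$. Consider the two conditions:
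\begin{itemize}
\item[(D)] $\ad a_0$ is diagonalizable over $\mathbb C$ and $F$ is ergodic;
\item[(S)] there is $c_0>0$ such that every $f\in L^2(X)$ of mean zero satisfies $\sup_g\|f\circ g-f\|\ge c_0\|f\|$, where $g$ ranges over the unit balls of $H$ and $H^-$.
\end{itemize}
Recall that $F$ is \textsl{non-quasiunipotent} if $H$ is non-trivial.

\begin{thm}\label{main}
Let $F$ be non-quasiunipotent and satisfy {\rm(D)} or {\rm(S)}, and let $y,z\in X^*$. Then $A(F_+,y)\cap E(F_+,z)$ is empty if $z\in\ov{Fy}$, and is thick otherwise.
\end{thm}

The flows of Theorem \ref{old} satisfy (D) and are non-quasiunipotent \cite[\S2]{EKR}, so its bound can always be replaced by $\dim X$. Condition (S) says that the normal subgroup $\hat G$ generated by $H$ and $H^-$ has a spectral gap, and it allows Jordan blocks. It holds whenever $\hat G=G$ \cite{BC}. It also holds for \textsl{every} non-quasiunipotent $F$ when $G$ is connected and semisimple with finite center and no compact factors and $\Gamma$ is irreducible. Indeed, each simple factor then has a spectral gap; see \cite[Theorem 1.12]{KM2} and the introduction of \cite{KS}.

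Mixing alone would not suffice. The product of the geodesic and horocycle flows on $(\SL_2(\R)/\SL_2(\Z))^2$ is mixing, but its bounded orbits lie over closed horocycles and are not thick. We do not treat non-diagonalizable flows that fail (S).

Theorem \ref{main} is a special case of the next statement. For $B$ compact in $X$, $Y=\{\infty\}$ and $\dim Z=1$ it was proved in \cite{EKR} under the hypotheses of Theorem \ref{old}.

\begin{thm}\label{sets}
Let $F$ be as in Theorem \ref{main}. Let $Y\subset X^*$ be the union of a closed $F$-invariant set and a finite set, and let $B\subset X^*\sm Y$ be non-empty, closed in $X^*$ and $F$-invariant. Then the set of $x\in X$ with $B\subset\omega(x)\subset X^*\sm Y$ is thick.
\end{thm}

\begin{cor}
For $F$ as in Theorem \ref{main} and $\ep>0$, the set of $x$ such that $\ov{F_+x}$ is a compact subset of $X$ of dimension greater than $\dim X-\ep$ is thick.
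\end{cor}
\begin{proof}
The points with bounded $F$-orbit form a thick set (Corollary \ref{thick}), which is a countable union of compact invariant sets. Take for $B$ one of these with dimension greater than $\dim X-\ep$, and let $Y=X^*\sm X$.
\end{proof}

As in \cite{EKR}, we insert rare approach steps into the Cantor set construction of Kleinbock and Margulis \cite{KM1}. The approach step of \cite{EKR} misses its target by a small element of $Z$, and this causes the loss of dimension. Our main task is to remove that error without leaving a fixed compact set (Proposition \ref{connect}). Under (D) we use the errors made along loops, in the spirit of Brin's transitivity group \cite{Br}. We show that finitely many of them suffice, by a local version of facts on dense subgroups (compare \cite{BG}) proved with the Solovay--Kitaev iteration \cite{DN}. Under (S) errors in $Z$ may grow polynomially, and we use averaging operators instead. That argument draws on the non-integrability estimates of Dolgopyat and Tsujii \cite{Do,Ts} and on the perturbative approach to transfer operators \cite{KL}.

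\section{Reduction to the expanding subgroup}

We keep the hypotheses of Theorem \ref{main}. An $F$-invariant function in $L^2(X)$ is invariant under $H$ and $H^-$ (the Mautner phenomenon), so $F$ is ergodic under (S) as well. Hence the identity component of $G$ is transitive on $X$, and we may assume that $G$ is connected and simply connected. We will use the fact that lattices in connected Lie groups are finitely generated \cite{GS}.

\begin{defn}[Expanding, contracting and neutral subgroups]\label{groups}
For $\mu\in\R$ let $\fg_\mu\subset\fg$ be the subspace corresponding to the generalized eigenvalues of $\ad a_0$ with real part $\mu$, so that $[\fg_\mu,\fg_\nu]\subset\fg_{\mu+\nu}$. The groups $H,H^-,Z$ are the connected subgroups with Lie algebras
\[
\fh=\bigoplus_{\mu>0}\fg_\mu,\qquad \fh^-=\bigoplus_{\mu<0}\fg_\mu,\qquad \fg_0 .
\]
We put $\Phi_t(g)=g_tgg_{-t}$ and $\Delta=\operatorname{tr}(\ad a_0|_\fh)>0$.
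\end{defn}

Near the identity $G$ is the product of these three groups in any order, and $F\subset Z$. Since $G$ is unimodular, $H^-$ is non-trivial. The group $H$ is nilpotent, and $\Phi_t$ multiplies its Haar measure $m_H$ by $e^{\Delta t}$.

An inner product on $\fg$ gives right-invariant Riemannian metrics on $G$ and its connected subgroups, and a metric $\dist$ on $X$. In a group $P$ we write $|p|$ for the distance to the identity and $B_P(r)=\{|p|<r\}$. Thus $|pq|\le|p|+|q|$, $|p^{-1}|=|p|$ and $\dist(px,x)\le|p|$. We choose the inner product so that, for some $\lambda>0$, $\ell\ge0$ and all $t\ge0$,
\begin{equation}\label{contr}
\|\Ad g_{-t}|_\fh\|,\ \|\Ad g_t|_{\fh^-}\|\le e^{-\lambda t},\qquad \|\Ad g_t|_{\fg_0}\|\ll(1+t)^\ell .
\end{equation}
The same bounds hold for the action of $\Phi_t$ on $|\cdot|$. Under (D) we can take $\ell=0$. Our hypotheses are unchanged by reversing time, which exchanges $H$ and $H^-$.

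\begin{thm}\label{onH}
Let $B$ and $Y$ be as in Theorem \ref{sets}, and let $x_0\in X$. Then the set of $h\in H$ with $B\subset\omega(hx_0)\subset X^*\sm Y$ is thick in $H$.
\end{thm}

\begin{lem}[Marstrand \cite{Ma}; see {\cite[Lemma 1.2.1]{Kl}}]\label{slice}
Let $M_1,M_2$ be Riemannian manifolds and $S\subset M_1\times M_2$. If the slices of $S$ over all points of a non-empty set $S_2\subset M_2$ have dimension at least $s$, then $\dim S\ge s+\dim S_2$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sets} from Theorem \ref{onH}]
Apply Lemma \ref{slice} in the local coordinates $(h,w)\mapsto hwx$, where $h\in H$ and $w\in ZH^-$. This gives Theorem \ref{sets}. For Theorem \ref{main} take $B=\ov{Fy}$ and $Y=\{z\}$.
\end{proof}

\section{Equidistribution and Cantor sets on the expanding group}

\begin{defn}[Steps and tubes]
Fix $r>0$ and $T$ with $e^{-\lambda T}\le1/2$, and put $V=B_H(r)$, $V'=\ov{B_H(2r)}$. A \textsl{step} from $x\in X$ is a pair $(t,h)\in[T,\infty)\times V$. It \textsl{ends} at $g_thx$, and its \textsl{tube} is the compact set $g_{[-t,0]}V'g_thx$.
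\end{defn}

Given consecutive steps $x_k=g_{t_k}h_kx_{k-1}$, put $T_k=t_1+\dots+t_k$ and
\[
u_n=\Phi_{-T_{n-1}}(h_n)\cdots\Phi_{-T_1}(h_2)h_1,\qquad u_0=e,\qquad u_\infty=\lim u_n .
\]
Then $x_n=g_{T_n}u_nx_0$, and \eqref{contr} gives
\begin{equation}\label{shadow}
|u_nu_k^{-1}|\le2re^{-\lambda T_k},\qquad g_{T_k}u_nx_0\in V'x_k\qquad(k\le n\le\infty).
\end{equation}
In particular $g_{[T_{k-1},T_k]}u_\infty x_0$ lies in the tube of the $k$-th step.

\begin{lem}\label{dim}
Let $K\ni x_0$ be compact. For each $k\ge1$ let $\PP_k$ be the product of a probability measure on $[T,\infty)$ and normalized Haar measure on $V$, and let a Borel family of steps from $K$ ending in $K$ be declared $k$-admissible. Suppose that from each $x\in K$ the $k$-admissible steps have $\PP_k$-measure at least $p_k$, where $p_1\cdots p_n\ge p^n>0$ for all $n$. Then the elements $u_\infty$ given by admissible sequences of steps form a set of dimension at least $\dim H-\frac{\log(1/p)}{\lambda T}$.
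\end{lem}
\begin{proof}
Choose the steps successively, the $k$-th according to $\PP_k$ conditioned on admissibility. The law of the first $n$ steps is at most $p^{-n}\PP_1\times\dots\times\PP_n$. Under this product measure $u_n=u'h_1$, with $h_1$ uniform on $V$ and independent of $u'$, so the law of $u_n$ is at most $m_H/m_H(V)$. By \eqref{shadow}, $u_\infty$ therefore lies in any given ball of radius $\rho_n=2re^{-\lambda nT}$ with probability $\ll p^{-n}\rho_n^{\dim H}$. Now apply the mass distribution principle.
\end{proof}

Let $\PP^T$ be the normalized product measure on $[T,2T]\times V$.

\begin{prop}\label{equi}
For $f\in C_c(X)$ we have $\int f(g_thx)\,d\PP^T(t,h)\to m(f)$ as $T\to\infty$, uniformly for $x$ in compact sets.
\end{prop}
\begin{proof}[Proof under {\rm(D)}]
We use Margulis' thickening argument. Let $W$ be a small ball in $ZH^-$. By \eqref{contr}, $f(g_twhx)$ is uniformly close to $f(g_thx)$ for $w\in W$ and $t\ge0$. The image of the product measure on $W\times V$ under $(w,h)\mapsto whx$ has bounded density with respect to $m$, uniformly for $x$ in a compact set. It remains to note that $\frac1T\int_T^{2T}f\circ g_t\,dt\to m(f)$ in $L^2(X)$.
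\end{proof}

Under (S) we need a stronger statement. Let $\fm=\sum_{\mu>0}[\fg_\mu,\fg_{-\mu}]$; then $\hat\fg=\fh\oplus\fm\oplus\fh^-$ is an ideal of $\fg$. All functions below belong to $C_c^\infty(X)+\R$, and $\|\cdot\|$ is the $L^2$-norm. Put $\pi(g)f=f\circ g^{-1}$, and write $vf$ for the derived action of $v\in\fg$, which is skew-symmetric. For a subspace $\mathfrak a\subset\fg$ with orthonormal basis $(v_i)$ let $\|f\|_{\mathfrak a}^2=\sum\|v_if\|^2$. Define a Hilbertian norm by
\[
\cN(f)^2=\|f\|^2+\|f\|_{\hat\fg}^2 .
\]

\begin{prop}\label{gap}
Assume {\rm(S)}. There are $c>0$ and, for every large $t$, a probability measure $\nu_t$ on $B_H(t^{-2})$ such that $\cR_tf(x)=\int f(g_thx)\,d\nu_t(h)$ satisfies
\begin{itemize}
\item[\rm(a)] $\cN(\cR_tf-m(f))\le e^{-ct}\cN(f)$;
\item[\rm(b)] $\sup_K|\cR_tf-m(f)|\ll_K e^{-ct}\|f\|_{C^1}$ for every compact $K\subset X$.
\end{itemize}
\end{prop}

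Proposition \ref{equi} under (S) follows by averaging (b) over $Vx$, because $m_H(hV\triangle V)\to0$ as $h\to e$.

For $\beta\in C_c^\infty(H)$ put $\pi(\beta)=\int\beta(h)\pi(h)\,dm_H(h)$. Let $(v_i)$ be a basis of $\hat\fg$ adapted to $\fh\oplus\fm\oplus\fh^-$. For $v\in\hat\fg$ write $\Ad(h^{-1})v=\sum c_i(h)v_i$. Then
\begin{equation}\label{comm}
v\pi(\beta)f=\sum_i\pi(c_i\beta)v_if,\qquad\text{and}\qquad\|\pi(\beta)uf\|\ll\|\nabla\beta\|_{L^1}\|f\|\ \ (u\in\fh),
\end{equation}
the latter by integration by parts. The next lemma shows that averaging over $H$ also damps derivatives along $\fm$.

\begin{lem}\label{unc}
For $\beta\in C_c^\infty(H)$, all $f$ and all integers $n\ge1$,
\[
\cN(\pi(\beta)f)\ll_\beta n^{-1/2}M,\qquad\text{where } M=\|f\|_\fm+n^6\big(\|f\|+\|f\|_{\fh^-}\big).
\]
\end{lem}
\begin{proof}
By \eqref{comm} it suffices to show that $\|\pi(\beta)wf\|\ll n^{-1/2}M$ for every fixed $\beta$ and $w=[u,v]$, where $u\in\fg_\mu$, $v\in\fg_{-\mu}$ and $\mu>0$.

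Put $\delta=n^{-3}$, so that $\|f\|+\|f\|_{\fh^-}\le\delta^2M$. Let $\zeta$ be a smooth probability density on $B_H(\delta)$ with $\|\nabla\zeta\|_{L^1}\ll1/\delta$, and set $f'=\pi(\zeta)f$ and $\xi=wf'$. Since $c_i(h)=c_i(e)+O(\delta)$ on $B_H(\delta)$, \eqref{comm} gives
\[
\|f'\|+\|f'\|_\fh+\|f'\|_{\fh^-}\ll\delta M,\qquad\cN(f')\ll M,\qquad\xi=\pi(\zeta)wf+O(\delta M).
\]
Moreover $\|\pi(\beta)\pi(h)-\pi(\beta)\|\ll|h|$, so $\pi(\beta)wf=\pi(\beta)\xi+O(\delta M)$.

Let $h_s=\exp(su)$ with $0<s\le1$. Then $\Ad(h_s^{-1})v=v-sw+u_s$ with $u_s\in\fh$ bounded, whence $v\pi(h_s)f'=-s\pi(h_s)\xi+O(\delta M)$. On the other hand, by skew-symmetry,
\[
\langle v\pi(h_s)f',wf'\rangle=\langle w\pi(h_s)f',vf'\rangle-\langle\pi(h_s)f',[v,w]f'\rangle=O(\delta M^2).
\]
Thus $|\langle\pi(h_s)\xi,\xi\rangle|\ll\delta M^2/s$. It follows that $\xi'=\frac1n\sum_{j=1}^n\pi(h_{j/n^2})\xi$ satisfies
\[
\|\xi'\|^2\ll M^2/n+\delta n^2M^2\ll M^2/n .
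\]
Finally, $\pi(\beta)\xi=\pi(\beta)\xi'+O(M/n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Fix a smooth probability density $\beta$ supported in $B_H(3)$ and bounded below on $B_H(2)$, and let $\cP=\pi(\beta)\pi(g_{-\tau})$. Apply Lemma \ref{unc} to $\pi(g_{-\tau})f$ with $n=\lceil e^{\lambda\tau/7}\rceil$, and use \eqref{contr}. For a large $\tau$, which we now fix, we get a constant $C$ with
\begin{equation}\label{LY}
\cN(\cP f)\le\tfrac12\cN(f)+C\|f\|,\qquad\|\cP f\|\le\|f\|.
\end{equation}

Put $R=16C$. We claim that there are $n\ge1$ and $\theta>0$ such that $\|\cP^nf\|^2\le1-\theta^2$ whenever $m(f)=0$, $\|f\|=1$ and $\cN(f)\le R$. For any $\xi$,
\[
\int\beta(h)\|\pi(h)\xi-\pi(\beta)\xi\|^2\,dm_H(h)=\|\xi\|^2-\|\pi(\beta)\xi\|^2 .
\]
Suppose the right side is at most $\theta^2$. Averaging $\|\pi(g)\xi-\xi\|=\|\pi(hg)\xi-\pi(h)\xi\|$ over $h\in B_H(1)$ shows that each $g\in B_H(1)$ moves $\xi$ by $O(\theta)$. Hence so does $\pi(\beta)$. Now if $\|\cP^nf\|^2>1-\theta^2$, this applies to each of the $n$ factors $\pi(\beta)$ in $\cP^n$. So $B_H(1)$ moves $\pi(g_{-n\tau})f$ by $O(n\theta)$. By \eqref{contr}, $B_{H^-}(1)$ moves it by $O(Re^{-\lambda n\tau})$. Choosing $n$ large and then $\theta$ small contradicts (S), which proves the claim.

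By \eqref{LY}, $\cN(\cP^nf)\le\frac12\cN(f)+2C\|f\|$. Together with the claim, this shows that on functions of mean zero $\cP^n$ contracts the norm $\max(\|f\|,2\cN(f)/R)$ by the factor $\max(3/4,\sqrt{1-\theta^2})$. Hence $\cP^k$ decays exponentially in $\cN$ on such functions.

Write $t=s+k\tau$ with $\sqrt t\le s<\sqrt t+\tau$, and put $\cR_t=\pi(g_{-s})\cP^k$. We have $\cP^k=\pi(\beta_k)\pi(g_{-k\tau})$, where
\[
\beta_k=\beta*(\Phi_{-\tau})_*\beta*\dots*(\Phi_{-(k-1)\tau})_*\beta
\]
is supported in $B_H(6)$ and is bounded in $C^1$ uniformly in $k$. So $\cR_t$ has the required form, with $\nu_t$ supported in $B_H(6e^{-\lambda s})$. Since $\pi(g_{-s})$ multiplies $\cN$ by at most $e^{O(s)}$, we obtain (a).

Formula \eqref{comm} also holds with $\fg$ in place of $\hat\fg$ and with the supremum norm. With \eqref{contr} it shows that $\cP^kf$ has Lipschitz constant $\ll t^\ell\|f\|_{C^1}$, so $\cR_tf$ has Lipschitz constant at most $e^{O(\sqrt t)}\|f\|_{C^1}$. If $|\cR_tf-m(f)|$ equals $b\|f\|_{C^1}$ at a point of $K$, it is therefore at least half as large on a ball of radius $be^{-O(\sqrt t)}$. By (a), $b^{2+\dim X}\ll_Ke^{O(\sqrt t)-2ct}$. This gives (b) after decreasing $c$.
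\end{proof}

\section{The generic step}

\begin{defn}[Thin sets]
A set $Y\subset X$ is \textsl{thin} if $Y=Y_1\cup Y_2$, where $Y_1\ne X$ is closed and $F$-invariant, and $Y_2=CS$ with $C\subset Z$ compact and $S\subset X$ finite. We let $\Omega(Y)$ be the set of $x$ such that $Fx$ lies in a compact subset of $X\sm Y$.
\end{defn}

\begin{prop}[The generic step]\label{generic}
Let $Y$ be thin, $K\subset X$ compact, and $O\ne\varnothing$ open with $\dist(O,Y)>2r$. For every large $T$ there is a compact $K'\subset X\sm Y$ such that, from each $x\in K$, the steps which end in $O$ and whose tube lies in $K'$ have $\PP^T$-measure greater than $m(O)/2$.
\end{prop}
\begin{proof}
The tube of a step ending in $O$ misses $Y_1$, because $V'O$ does. Put $Y_3=g_{[0,1]}Y_2$. If the tube of $(t,h)$ meets $Y_2$, then
\begin{equation}\label{hit}
g_thx\in V'g_jY_3
\end{equation}
for some integer $j\in[0,t]$.

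The set $Y_3$ is a union of finitely many compact pieces of $Z$-orbits. By compactness and the local product structure, there is $\rho>0$ such that $\{h'\in H:h'x'\in Y_3\}$ is $\rho$-separated for every $x'\in X$. Now \eqref{hit} implies that $\Phi_{t-j}(h)\in\Phi_{-j}(V')h'$ for some $h'\in\Phi_{t-j}(B_H(3r))$ with $h'g_{t-j}x\in Y_3$. The balls of radius $\rho/2$ around such $h'$ are disjoint and lie in $\Phi_{t-j}(B_H(3r+\rho))$, so there are $\ll e^{\Delta(t-j)}$ of them. Hence \eqref{hit} has probability $\ll e^{-\Delta j}$, uniformly in $x$ and $t\ge j$.

For fixed $j$ the set $V'g_jY_3$ is compact and null, so by Proposition \ref{equi} the probability of \eqref{hit} tends to $0$ as $T\to\infty$, uniformly on $K$. Summing over $j$ and using Proposition \ref{equi} again, we find that for large $T$ and all $x\in K$, with probability greater than $m(O)/2$, the step ends in $O$ and its tube misses $Y$.

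Ending in $O$ with a tube at distance greater than $\delta$ from $Y$ is an open condition on $(x,t,h)$. Its probability is thus lower semicontinuous in $x$, and by compactness one $\delta>0$ serves all $x\in K$. Finally, the tubes with $x\in K$ and $t\le2T$ lie in a bounded set.
\end{proof}

The following corollary is a variant of the results of \cite{KM1,Kl}.

\begin{cor}\label{thick}
Let $Y$ be thin. For every $x_0\in X$, the set of $h\in H$ such that $F_+hx_0$ lies in a compact subset of $X\sm Y$ is thick in $H$. The set $\Omega(Y)$ is thick in $X$.
\end{cor}
\begin{proof}
A tube contains the point $hx$, so Proposition \ref{generic} with small $r$ shows that $\{h:hx_0\notin Y\}$ is dense. We may thus assume that $x_0\notin Y$ and work in $V'$ with $r$ small. Let $O$ be a small ball around $x_0$ and $K=\ov O$. Apply Proposition \ref{generic} and Lemma \ref{dim} with $p=m(O)/2$, and let $T\to\infty$.

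For the second assertion, apply the first to $F$ and to the reversed flow, and use Lemma \ref{slice} twice in the coordinates $h^-hzx_0$. We get a thick set of points whose orbits are bounded and whose limit sets miss $Y$. Such an orbit misses $Y_1$. It also misses $Y_2$ unless it lies in $ZY_2$, which has dimension less than $\dim X$.
\end{proof}

\begin{defn}[Connections]
For compact $K\subset X$ write $x\lto_Ky$ if for every $\ep>0$ there are $h\in B_H(\ep)$ and $t\ge0$ such that $g_{[0,t]}hx$ lies within $\ep$ of $K$ and $\dist(g_thx,y)<\ep$.
\end{defn}

This relation is closed in $y$. It is also transitive. Indeed, a pair $(h',t')$ which works for $y\lto_Ky'$ works for all points near $y$. If $(h,t)$ leads from $x$ to such a point, then $(\Phi_{-t}(h')h,\,t+t')$ leads from $x$ to a point near $y'$.

The next two sections prove the following proposition. What matters is that $K'$ does not depend on the accuracy $\ep$.

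\begin{prop}\label{connect}
Let $Y=Y_1\cup Y_2$ be thin, with $Y_2$ finite. For every compact $K\subset X\sm Y$ there is a compact $K'\subset X\sm Y$ such that $x\lto_{K'}y$ whenever $F_+x\subset K$ and $F_-y\subset K$.
\end{prop}

\section{Connections in the diagonalizable case}

We begin with a lemma on Lie groups. For a subset $A$ of a group with a right-invariant metric, let $W(A,R)$ be the set of products $a_1\cdots a_n$, with $n\ge0$ and $a_i\in A$, such that $|a_1\cdots a_j|<R$ for all $j\le n$.

\begin{lem}\label{words}
Let $L$ be a connected simply connected Lie group, and let $P$ be a dense subset of $B_L(\sigma)$. Suppose that for no $\rho>0$ is there a non-zero continuous homomorphism $\chi:L\to\R$ with $\chi(P\cap B_L(\rho))\subset\Q$. Then $\ov{W(Q,\sigma)}$ is a neighborhood of $e$ for some finite $Q\subset P$.
\end{lem}
\begin{proof}
Call a set \textsl{$R$-tame} if it lies in $\ov{W(Q,R)}$ for some finite $Q\subset P$. Finite unions and closures of $R$-tame sets are $R$-tame. By concatenating words we see that if $A$ is $R$-tame, then $W(A,R')$ is $(R+R')$-tame. All radii below are small, and implied constants depend only on $L$ and its metric.

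\smallskip\noindent\textsl{Step 1: if $A$ is $R$-tame, then $A^{-1}$ is $8R$-tame.}
A letter $q$ occurring in $W(Q,R)$ has $|q|<2R$. Choose a finite $N\subset P$ such that for every $w$ with $|w|\le3R$ some $p\in N$ has $|wp|<R$. Define $w_0=e$ and $w_{k+1}=w_kqp_k\in B_L(R)$, with $p_k\in N$. For suitable $k<l$ the word
\[
p_kqp_{k+1}\cdots qp_{l-1}=q^{-1}w_k^{-1}w_l
\]
is arbitrarily close to $q^{-1}$, and its initial products lie in $B_L(6R)$. So $\{q^{-1}\}$ is $6R$-tame, and it remains to note that $W(Q,R)^{-1}\subset W(Q^{-1},2R)$.

\smallskip
Let $L'=[L,L]$, and write $w\mapsto\bar w$ for the projection to $L/L'\cong\R^k$. If $w\in L'$ and $|w|\le\ep$, then $\log w$ is a sum of boundedly many brackets of vectors of size $O(\sqrt\ep)$. By the Baker--Campbell--Hausdorff formula there are boundedly many $a_i,b_i\in L$ of size $O(\sqrt\ep)$ such that
\begin{equation}\label{SK}
|wc^{-1}|\ll\ep^{3/2},\qquad c=\prod_i[a_i',b_i'],
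\end{equation}
whenever $a_i',b_i'$ are within $\ep$ of $a_i,b_i$.

\smallskip\noindent\textsl{Step 2: the $d\in L'$ for which $\{d\}$ is $O(\ep)$-tame are dense in $L'\cap B_L(\ep)$.}
Given $w=\exp v$ in this set, apply \eqref{SK} to $\exp(v/n)$ with $a_i',b_i'\in P$. By Step 1 the resulting set $\{c\}$ is $O(n^{-1/2})$-tame, and $\log c=v/n+O(n^{-3/2})$. Hence $c^n\to w$ as $n\to\infty$, and $\{c^n\}$ is $O(\ep)$-tame for large $n$.

\smallskip\noindent\textsl{Step 3: some $O(\ep)$-tame set projects onto a neighborhood of $0$ in $\R^k$.}
The projection of $P\cap B_L(\ep)$ contains a basis. The linear functionals that are rational on this basis form a $k$-dimensional $\Q$-vector space. By hypothesis, at most $k$ further elements cut this space down to zero. We obtain $q_1,\dots,q_l\in P\cap B_L(\ep)$, with $l\le2k$, whose projections generate a dense subgroup by Kronecker's theorem.

Let $\|\sum n_i\bar q_i\|\le\ep$ with $n_i\in\Z$. By following the segment from $0$ to $(n_i)$ in $\Z^l$, we can write this sum as a sum of terms $\pm\bar q_i$ with all partial sums $O(\ep)$. Fix a smooth section $s:\R^k\to L$ with $s(0)=e$. Suppose that $w=s(\bar w)d$, where $\bar w$ is a partial sum and $|d|<\ep$, and let $q=q_i^{\pm1}$ be the next letter. Then $wq=s(\bar w+\bar q)d'$ with $d'\in L'$ and $|d'|\ll\ep$. By Step 2 and compactness, there is a fixed finite $O(\ep)$-tame set $N\subset L'$ containing, for each such $d'$, an element $d''$ with $|d'd''|<\ep$. Insert $d''$ after $q$ and continue.

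We conclude that $\sum n_i\bar q_i$ is the projection of an element of the $O(\ep)$-tame set $W(\{q_i^{\pm1}\}\cup N,O(\ep))$. The closure of this set is compact, so its projection contains the $\ep$-ball.

\smallskip\noindent\textsl{Step 4.}
Fix a small $R$, and let $\ep_0$ be much smaller than $R^2$. Multiply the set of Step 3, with $\ep$ much smaller than $\ep_0$, on the right by a sufficiently fine finite net of $B_L(R)$ taken from $P$, and add inverses. We get a symmetric $O(R)$-tame set $A$ such that every $z\in B_L(R)$ equals $wa$ with $a\in A$, $w\in L'$ and $|w|\le\ep_0$.

Let $\ep_j=2^{-j}\ep_0$ and $R_0=2R$. Suppose that every $z\in B_L(R)$ equals $wa$ with $w\in L'$, $|w|\le\ep_j$ and $a\in W(A,R_j)$. Apply \eqref{SK} to $w$, using this same assumption to choose $a_i',b_i'\in W(A,R_j)$. Then $z=(wc^{-1})(ca)$ and $|wc^{-1}|\le\ep_{j+1}$. If $b,b'\in W(A,R')$, then both $b^{-1}$ and $bb'$ lie in $W(A,R'+|b|)$. Hence $ca\in W(A,R_{j+1})$ with $R_{j+1}=R_j+O(\sqrt{\ep_j})$.

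The $R_j$ stay below $3R$, so $B_L(R)\subset\ov{W(A,3R)}$. This set is $O(R)$-tame, hence $\sigma$-tame when $R$ is small.
\end{proof}

Until further notice we assume (D), and in addition that \textsl{$\ad a_0$ has real eigenvalues}. Then $Z$ commutes with $F$, so
\begin{equation}\label{transl}
x\lto_Ky\ \Longrightarrow\ zx\lto_{zK}zy\qquad(z\in Z).
\end{equation}
We also have
\begin{equation}\label{limits}
F_+x\subset K,\ x'\in\omega(x)\Rightarrow x\lto_Kx';\qquad F_-x\subset K,\ x'\in\alpha(x)\Rightarrow x'\lto_Kx.
\end{equation}
The first implication is clear. For the second, write $g_{-t}x=whx'$ with $w\in ZH^-$ and $h\in H$ small. By \eqref{contr}, $g_shx'$ stays close to $g_{s-t}x$ for all $s\ge0$.

\begin{lem}\label{coarse}
Let $Y$ be thin, $M\subset X\sm Y$ compact and invariant, and $\sigma>0$. There is a compact $K\subset X\sm Y$ such that for all $x,y\in M$ we have $x\lto_Kzy$ for some $z\in Z$ with $|z|\le\sigma$.
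\end{lem}
\begin{proof}
We may assume that $\dist(M,Y)>4\sigma$. Cover $M$ by finitely many small open sets $O_i$, such that any $y,y'\in O_i$ satisfy $h'y'=h^-zy$ with $h'\in H$, $h^-\in H^-$, $z\in Z$ of size less than $\sigma$. Apply Proposition \ref{generic} to $M$ and each $O_i$ with $r=\sigma$. Let $K$ be the union of the resulting compact sets and the closed $2\sigma$-neighborhood of $M$.

Given $x\in M$ and $y\in M\cap O_i$, take such a step from $x$ into $O_i$ and correct its end by $h'$. We obtain $h\in B_H(2\sigma)$ and $t>0$ with $g_thx=h^-zy$ and $Fhx\subset K$. Applied to the pair $g_sx,\,g_{-s}y$, this gives
\[
g_{t_s+2s}\Phi_{-s}(h_s)x=\Phi_s(h_s^-)z_sy,
\]
and the orbit of this point lies in $K$. Let $s\to\infty$ along a sequence for which $z_s$ converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{connect} for real eigenvalues]
Here we allow any thin $Y$. Let $M=\{x:Fx\subset K\}$. By \eqref{limits} it suffices to treat $x,y\in M$, and we may assume that $M$ contains a point $o$. Choose $\sigma$ so small that $\dist(M,Y)>3\sigma$ and that $B_Z(\sigma)$ is identified with a ball in the universal cover of $Z$.

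For $j\le3$ the set $Y^{(j)}=\ov{B_Z(j\sigma)}\,Y$ is thin, since it misses $M$. Write $x\lto_jy$ if $x\lto_{K_0}y$ for some compact $K_0\subset X\sm Y^{(j)}$. By \eqref{transl}, translating such a connection by an element of $Z$ of size at most $\sigma$ lowers $j$ by at most one. Let
\[
P=\{z\in B_Z(\sigma):o\lto_1zo\}.
\]
For $w\in B_Z(\sigma)$, Lemma \ref{coarse} applied to $Y^{(1)}$ and $M\cup wM$ gives $o\lto_1zwo$ with $z$ arbitrarily small. So $P$ is dense in $B_Z(\sigma)$.

We verify the remaining hypothesis of Lemma \ref{words} for the universal cover of $Z$. Suppose that $\chi\ne0$ is rational on $P\cap B_Z(4\rho)$, where $4\rho\le\sigma$. Put $\Omega=\Omega(Y^{(3)})$. For $x\in\Omega$, Lemma \ref{coarse} provides $a_x,b_x\in Z$ of size at most $\rho$ with $o\lto_3a_xx$ and $x\lto_3b_xo$. If $x,y\in\Omega$ and $x\lto_2zy$ with $|z|\le\rho$, then
\[
o\lto_1a_xx\lto_1a_xzy\lto_1a_xzb_yo,
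\]
so $\chi(a_x)+\chi(z)+\chi(b_y)\in\Q$. Define $\phi(x)=\chi(b_x)\in\R/\Q$. Subtracting the case $y=x$, $z=e$, we get
\begin{equation}\label{phi}
x\lto_2zy\ \Longrightarrow\ \phi(x)=\phi(y)+\chi(z)\qquad(x,y\in\Omega,\ |z|\le\rho).
\end{equation}

For $g=zh^-h$ in a small neighborhood of $e$ in $G$ put $\theta(g)=\chi(z)$; this is a smooth function. The set $\Omega'=\Omega\sm HZY_2$ is invariant, and it is thick by Corollary \ref{thick}. We claim that for small $g$
\begin{equation}\label{cocycle}
\phi(gx)=\phi(x)+\theta(g)\qquad\text{whenever }x,gx\in\Omega'.
\end{equation}
Let $y=gx$ and $p=hx=(h^-)^{-1}z^{-1}y$. The orbit of $p$ is bounded, and its limit sets $\alpha(x)$ and $z^{-1}\omega(y)$ miss $Y^{(2)}$. Since $p\notin ZY_2$, the orbit itself misses $Y^{(2)}$ as well. Take $x'\in\alpha(x)$ and $y'\in\omega(y)$. By \eqref{limits},
\[
x'\lto_2x,\qquad x'\lto_2p\lto_2z^{-1}y',\qquad y\lto_2y'.
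\]
Three applications of \eqref{phi} give \eqref{cocycle}.

Fix $x\in\Omega'$ and a small ball $U\subset G$ around $e$. If $g\in U$ and $gx\in\Omega'$, then by \eqref{cocycle} the smooth function
\[
g'\mapsto\theta(g')-\theta(g)-\theta(g'g^{-1})
\]
takes rational values on a thick subset of $U$. Near a non-critical point, the preimage of $\Q$ would be a countable union of hypersurfaces. So the function is constant, and it vanishes at $g'=g$. Such $g$ are dense in $U$, so $\theta$ is a local homomorphism. As $G$ is simply connected, it extends to a non-zero continuous homomorphism $\Theta:G\to\R$.

Any $\gamma$ in the stabilizer of $x$ can be joined to $e$ by a chain of consecutively close elements $g$ with $gx\in\Omega'$. Summing \eqref{cocycle} along the chain gives $\Theta(\gamma)\in\Q$. The stabilizer is conjugate to the finitely generated group $\Gamma$, so $\Theta(\Gamma)\subset\frac1N\Z$ for some $N$. Moreover $x\lto_2g_tx$ for $t\ge0$, so $\Theta(g_t)\in\Q$ for all small $t\ge0$, and hence $\Theta(F)=0$. Then $g\Gamma\mapsto e^{2\pi iN\Theta(g)}$ is a non-constant continuous $F$-invariant function, which contradicts ergodicity.

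Lemma \ref{words} now gives a finite $Q\subset P$ and $\sigma'>0$ with $B_Z(3\sigma')\subset\ov{W(Q,\sigma)}$. Choose a compact $K_Q\subset X\sm Y^{(1)}$ containing $o$, with $o\lto_{K_Q}qo$ for all $q\in Q$. The compact set $K_1=\ov{B_Z(\sigma)}K_Q$ misses $Y$. By \eqref{transl}, transitivity and closedness,
\[
o\lto_{K_1}zo\qquad\text{for all }z\in B_Z(3\sigma').
\]
Decrease $\sigma'$ below $\sigma$ and $\dist(K_1,Y)$. Lemma \ref{coarse} gives a compact $K_2\subset X\sm Y^{(1)}$ such that for all $x,y\in M$ we have $x\lto_{K_2}z_1o$ and $o\lto_{K_2}z_2y$, with $|z_1|,|z_2|\le\sigma'$. The compact set $K'=K\cup\ov{B_Z(\sigma')}(K_1\cup K_2)$ misses $Y$, and by \eqref{transl}
\[
x\lto_{K'}z_1o\lto_{K'}z_2^{-1}o\lto_{K'}y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{connect} under {\rm(D)}]
After conjugating $\Gamma$, we may assume that the identity coset has a dense $F$-orbit. Let $J$ be the derivation of $\fg$ which acts on the $\mu$-eigenspace of $\ad a_0$ in $\fg\otimes\mathbb C$ by $i\operatorname{Im}\mu$. The closure $\mathbb T$ of $\{e^{tJ}\}$ in $\operatorname{Aut}(G)$ is a torus fixing $F$. In $G^\sharp=G\rtimes\mathbb T$ the subgroup $F^\sharp=\{e^{-tJ}g_t\}$ is $\Ad$-diagonalizable over $\R$, with the same groups $H$ and $H^-$. The map
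\[
\varpi:G^\sharp/\Gamma\to X,\qquad\tau g\Gamma\mapsto g\Gamma\quad(\tau\in\mathbb T,\ g\in G)
\]
is proper and intertwines $F^\sharp$ with $F$.

The subgroup $N$ generated by $F^\sharp,H,H^-$ is normal in $G^\sharp$. Put $G'=\ov{N\Gamma}$ and $X'=G'/\Gamma$. Then $\Gamma$ is a lattice in the intermediate closed subgroup $G'$. The set $\varpi(X')$ is closed and contains a dense orbit, so it equals $X$. An $F^\sharp$-invariant function in $L^2(X')$ is $N$-invariant by the Mautner phenomenon. Its lift to $G'$ is then right invariant under $N\Gamma$, hence constant. So $F^\sharp$ is ergodic on $X'$.

The fibers of $\varpi|_{X'}$ are orbits of the compact Lie group $\mathbb T\cap G'$, whose identity component lies in the neutral subgroup of $G'$. Hence $X'\cap\varpi^{-1}(Y)$ is thin. Apply the previous case to this set and to $X'\cap\varpi^{-1}(K)$. Since $\varpi(h\tau g\Gamma)=(\tau^{-1}h\tau)g\Gamma$ and the compact group $\mathbb T$ normalizes $H$, connections in $X'$ project to connections in $X$.
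\end{proof}

\section{Connections in the presence of a spectral gap}

\begin{proof}[Proof of Proposition \ref{connect} under {\rm(S)}]
Choose $\kappa>0$ such that the closed $\kappa$-neighborhood $K^+$ of $K\ne\varnothing$ misses $Y$. For large $t$ and $1\le j\le5$ let
\[
K_j=\big\{x:\dist\big(x,\ g_{[-t,t]}Y_2\cup(X\sm K^+)\big)\ge j/t\big\}.
\]
The $5/t$-neighborhood of $g_{[-t,t]}Y_2$ has measure $\ll t^{2-\dim X}$, and $\dim X\ge3$. So $m(K_5)\ge2p$ for some $p>0$ and all large $t$. Choose smooth functions of $C^1$-norm $O(t)$ with
\[
1_{K_3}\le\psi\le1_{K_2},\qquad1_{K_5}\le\psi^-\le1_{K_4}.
\]
Let $\cR=\cR_t$, let $\cR^-$ be its analogue for the reversed flow, and put $\cL f=\cR(\psi f)$. By Proposition \ref{gap} we can fix $t\ge4$ so large that $3t^{-2}<\kappa$,
\begin{equation}\label{survive}
\cR\psi\ge p\quad\text{and}\quad\cR^-\psi^-\ge p\quad\text{on }K^+,
\end{equation}
and $\cN(\cL f-m(\psi f))\le\eta\,\cN(f)$ for all $f$, with $2\eta<p^2$.

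Every plane of functions has an $\cN$-orthonormal basis whose first vector satisfies $m(\psi f)=0$. Therefore $\cL$ multiplies areas by at most $\eta(1+\eta)\le2\eta$. For all bounded functionals $l_1,l_2$ and functions $f_1,f_2$ it follows that
\begin{equation}\label{det}
\big|\det\big(l_i(\cL^nf_j)\big)_{i,j}\big|\le(2\eta)^n\|l_1\|\,\|l_2\|\,\cN(f_1)\cN(f_2).
\end{equation}

We show that the compact set $K'=K^+\cup g_{[-t,t]}K_1$, which misses $Y$, has the required property. Let $F_+x\subset K$, $F_-y\subset K$ and $\ep>0$. Choose $s>0$ with $e^{-\lambda s}<\ep$, and put $x'=g_sx$, $y'=g_{-s}y$ and $V^-=\ov{B_{H^-}(2t^{-2})}$. The open set
\[
U=\{w\in X:g_{[0,s]}w\subset\operatorname{int}K^+,\ \dist(g_sw,y)<\ep\}
\]
contains $V^-y'$. Take $0\le f\in C_c^\infty(U)$ equal to $1$ on $V^-O$, where $O\subset K^+$ is a neighborhood of $y'$.

Consider the walk $x_k=g_th_kx_{k-1}$ with independent $h_k$ of law $\nu_t$. Then \eqref{shadow} holds with $r=t^{-2}$, and
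\begin{equation}\label{walk}
\cL^n\cR f(x_0)=\mathbb E\big[\psi(x_1)\cdots\psi(x_n)f(x_{n+1})\big].
\end{equation}
Let $S_n$ be the set of $w$ with $\dist(g_{-kt}w,K_4)\le2t^{-2}$ for $1\le k\le n$. If $x_{n+1}\in S_n$, then $x_1,\dots,x_n\in K_3$ by \eqref{shadow}. For fixed $(h_k)$ the map $x_0\mapsto x_{n+1}$ preserves $m$, so $m(\cL^n\cR f)\ge m(f1_{S_n})$.

Now run the corresponding walk for the reversed flow from a point $w\in O$. By \eqref{survive}, with probability at least $p^n$ its first $n$ steps end in $K_4$. In that event its accumulated element $u_n^-\in V^-$ satisfies $u_n^-w\in S_n$ and $f(u_n^-w)=1$. The unconditioned law of $u_n^-$ does not depend on $w$, so invariance of $m$ gives
\[
m(\cL^n\cR f)\ge m(f1_{S_n})=\mathbb E\int(f1_{S_n})(u_n^-w)\,dm(w)\ge m(O)p^n .
\]

Let $l_n$ be the average over the ball of radius $n^{-\ell-1}$ around $x'$. Its norm grows polynomially in $n$. By \eqref{survive} and induction, $\cL^n1\ge p^n$ on $K^+$, so $l_n(\cL^n1)\ge p^n$ for large $n$. If $l_n(\cL^n\cR f)=0$, then \eqref{det}, for the functionals $l_n,m$ and the functions $1,\cR f$, gives
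\[
m(O)p^{2n}\ll(2\eta)^n\|l_n\|.
\]
This fails for large $n$, so $l_n(\cL^n\cR f)>0$ for all large $n$.

By \eqref{walk} and \eqref{shadow} there are then $g\in B_G(n^{-\ell-1})$ and $u\in H$ with $|u|\le2t^{-2}$ such that
\[
\dist(g_{kt}ugx',K_2)\le2t^{-2}\quad(1\le k\le n),\qquad g_{(n+1)t}ugx'\in\operatorname{supp}f .
\]
Write $ug=bh$ with $b\in ZH^-$, $|b|\ll n^{-\ell-1}$ and $h\in B_H(3t^{-2})$. By \eqref{contr} the orbits of $hx'$ and $ugx'$ stay $O(1/n)$ apart up to time $(n+1)t$. So for large $n$ we have $g_{kt}hx'\in K_1$ for $1\le k\le n$, and $g_{(n+1)t}hx'\in U$.

Finally $|\Phi_{-s}(h)|<\ep$, and the orbit of $\Phi_{-s}(h)x$ stays in $K'$ up to time $2s+(n+1)t$. At that time it is within $\ep$ of $y$.
\end{proof}

\section{The special step and the proof of Theorem \ref{onH}}

Let $B$ and $Y$ be as in Theorem \ref{sets}; then $Y\cap X$ is thin. If $X$ is compact, put $d=\dist$ and ignore $\infty$ in what follows. Otherwise, enlarging $B$ if necessary, assume that $\infty\in B\cup Y$. Fix $x_*\in X$ and metrize $X^*$ by
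\[
d(x,\infty)=(1+\dist(x,x_*))^{-1},\qquad d(x,x')=\min\{\dist(x,x'),\ d(x,\infty)+d(x',\infty)\}.
\]
In both cases $d\le\dist$ on $X$.

By Corollary \ref{thick} the set $\{h:hx_0\notin Y\}$ is dense. So it suffices to take $x_0\notin Y$, and to show that the set in Theorem \ref{onH} has full dimension in $V'$ for every small $r$. Choose $\kappa>0$ such that $d(B,Y)$ and $d(x_0,Y\cup\{\infty\})$ exceed $10\kappa$. Let $r\le\kappa/2$, and put
\[
O=\{x\in X:d(x,Y\cup\{\infty\})>3\kappa\},\qquad K=\ov O .
\]
The set $K$ is compact in $X$.

\begin{prop}[The approach step]\label{approach}
There is $\delta>0$ such that for all $T$, $y\in B$, $\ep>0$ and $x\in K$, some step $(t,h)$ from $x$ with $t>T$ has the following properties:
\begin{itemize}
\item[\rm(i)] it ends in $O$;
\item[\rm(ii)] its tube has $d$-distance greater than $\delta$ from $Y$;
\item[\rm(iii)] for some $s\in(0,t)$, all points of $g_{-s}V'g_thx$ have $d$-distance less than $\ep$ from $y$.
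\end{itemize}
\end{prop}
\begin{proof}
Iterate Proposition \ref{generic} with $r/5$ in place of $r$, for $F$ and for the reversed flow. We get a compact $K_0\subset X\sm Y$ such that every $x\in K$ admits $h_0\in B_H(r/2)$ and $h^-\in B_{H^-}(r/2)$ with $F_+h_0x\subset K_0$ and $F_-h^-x\subset K_0$. Let $K'$ be given by Proposition \ref{connect} for $K_0$, and put $\delta=\frac12\min\{\kappa,d(K',Y)\}$. We may assume that $\ep<\delta$.

Take $S>T$ with $2re^{-\lambda S}<\ep/4$. By ergodicity there is $y'\in X$, with dense forward and backward orbits, such that $d(g_sy',g_sy)<\ep/4$ for $|s|\le S$. Let $s_\pm$ be the least $s\ge S$ with $d(g_{\pm s}y',\infty)\ge5\kappa$.

The segment $g_{[-s_-,s_+]}y'$ has distance at least $5\kappa$ from $Y$. Indeed, for $|s|\le S$ the distance exceeds $9\kappa$. If $s_\pm>S$, then $g_{\pm S}y'$ is within $5\kappa$ of $\infty$, which forces $\infty\notin Y$. Then $\infty\in B$, and the part of the segment between $\pm S$ and $\pm s_\pm$ is within $5\kappa$ of $B$. In particular both endpoints of the segment have distance at least $5\kappa$ from $Y\cup\{\infty\}$, and so lie in $K$.

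Choose $h^-\in B_{H^-}(r/2)$ such that $w=h^-g_{-s_-}y'$ has $F_-w\subset K_0$. The forward orbit of $w$ stays within $r$ of that of $g_{-s_-}y'$, and $d(g_{s_-}w,y')<\ep/4$. By Proposition \ref{connect}, $h_0x\lto_{K'}w$. Hence there are $h\in V$ and $t'\ge0$ such that $g_{[0,t']}hx$ lies within $\ep/4$ of $K'$, and $d(g_{t'+s}hx,g_sw)<\ep/4$ for $0\le s\le s_-+s_+$.

Put $t=t'+s_-+s_+$. The section $g_{-s}V'g_thx$ of the tube lies within $2re^{-\lambda s}$ of $g_{t-s}hx$. So the tube up to time $t'$ is more than $2\delta-\ep/2$ away from $Y$, and after time $t'$ it is more than $5\kappa-3r-\ep/4>3\kappa$ away. This proves (ii), and the same estimate at the endpoint proves (i). Property (iii) holds with $s=s_+$, by adding four errors smaller than $\ep/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onH}]
Fix a large $T$, and a sequence $(y_j)$ in $B$ every tail of which is dense in $B$. Let $\PP$ be the product of a probability measure with support $[T,\infty)$ and normalized Haar measure on $V$. Conditions (i)--(iii) are open in $(x,t,h)$. Their $\PP$-probability, for $y=y_j$ and $\ep=1/j$, is therefore a positive lower semicontinuous function of $x\in K$. So it is at least some $q_j>0$. Choose $k_1<k_2<\cdots$ with $q_1\cdots q_j\ge2^{-k_j}$.

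For $k=k_j$ let $\PP_k=\PP$, and let the $k$-admissible steps be those satisfying (i)--(iii) for $y_j$ and $1/j$. For all other $k$ let $\PP_k=\PP^T$, and let the admissible steps be those of Proposition \ref{generic}. Then Lemma \ref{dim} applies with $p=m(O)/4$.

By \eqref{shadow}, for each resulting $u_\infty\in V'$ the trajectory $F_+u_\infty x_0$ lies in the union of the tubes, and so stays a positive $d$-distance away from $Y$. It passes within $1/j$ of $y_j$ at a time later than $(k_j-1)T$. Therefore $B\subset\omega(u_\infty x_0)\subset X^*\sm Y$. These elements $u_\infty$ form a set of dimension at least
\[
\dim H-\frac{\log(4/m(O))}{\lambda T}.
\]
Since $O$ does not depend on $T$, letting $T\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{KM2}
\small
\bibitem[BC]{BC} B.\ Bekka and Y.\ Cornulier, \textit{A spectral gap property for subgroups of finite covolume in Lie groups}, Colloq.\ Math.\ \textbf{118} (2010), 175--182.
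\bibitem[BG]{BG} E.\ Breuillard and T.\ Gelander, \textit{On dense free subgroups of Lie groups}, J.\ Algebra \textbf{261} (2003), 448--467.
\bibitem[Br]{Br} M.\ Brin, \textit{Topological transitivity of one class of dynamical systems and flows of frames on manifolds of negative curvature}, Funct.\ Anal.\ Appl.\ \textbf{9} (1975), 8--16.
\bibitem[Da]{Da} S.\,G.\ Dani, \textit{Bounded orbits of flows on homogeneous spaces}, Comment.\ Math.\ Helv.\ \textbf{61} (1986), 636--660.
\bibitem[DN]{DN} C.\ Dawson and M.\ Nielsen, \textit{The Solovay--Kitaev algorithm}, Quantum Inf.\ Comput.\ \textbf{6} (2006), 81--95.
\bibitem[Do]{Do} D.\ Dolgopyat, \textit{On decay of correlations in Anosov flows}, Ann.\ of Math.\ \textbf{147} (1998), 357--390.
\bibitem[EKR]{EKR} M.\ Einsiedler, D.\ Kleinbock and A.\ Rao, \textit{Constructing bounded orbits of special types on homogeneous spaces}, arXiv:2511.16095.
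\bibitem[GS]{GS} T.\ Gelander and R.\ Slutsky, \textit{On the minimal size of a generating set of lattices in Lie groups}, J.\ Lie Theory \textbf{30} (2020), 33--40.
\bibitem[KL]{KL} G.\ Keller and C.\ Liverani, \textit{Stability of the spectrum for transfer operators}, Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ \textbf{28} (1999), 141--152.
\bibitem[KS]{KS} D.\ Kelmer and P.\ Sarnak, \textit{Strong spectral gaps for compact quotients of products of $\operatorname{PSL}(2,\R)$}, J.\ Eur.\ Math.\ Soc.\ \textbf{11} (2009), 283--313.
\bibitem[Kl]{Kl} D.\ Kleinbock, \textit{Nondense orbits of flows on homogeneous spaces}, Ergodic Theory Dynam.\ Systems \textbf{18} (1998), 373--396.
\bibitem[KM1]{KM1} D.\ Kleinbock and G.\,A.\ Margulis, \textit{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer.\ Math.\ Soc.\ Transl.\ Ser.\ 2 \textbf{171} (1996), 141--172.
\bibitem[KM2]{KM2} \bysame, \textit{Logarithm laws for flows on homogeneous spaces}, Invent.\ Math.\ \textbf{138} (1999), 451--494.
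\bibitem[KR]{KR} D.\ Kleinbock and A.\ Rao, \textit{A dichotomy phenomenon for bad minus normed Dirichlet}, Mathematika \textbf{69} (2023), 1145--1164.
\bibitem[Ma]{Ma} J.\,M.\ Marstrand, \textit{The dimension of Cartesian product sets}, Proc.\ Cambridge Philos.\ Soc.\ \textbf{50} (1954), 198--202.
\bibitem[Ts]{Ts} M.\ Tsujii, \textit{Quasi-compactness of transfer operators for contact Anosov flows}, Nonlinearity \textbf{23} (2010), 1495--1545.
\bibitem[Wu]{Wu} C.\ Wu, \textit{Bounded orbits on homogeneous spaces and bounded geodesics on locally symmetric spaces}, arXiv:2610.24979.
\end{thebibliography}
\end{document}
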